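\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\fq{\mathbb F_q}
\def\fqs{\mathbb F_{q^2}}
\def\aut{{\rm Aut}}

\begin{document}

\title[A family of maximal function fields]{A short proof of the classification of a family of maximal function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be an odd prime power and $m=(q+1)/2$. Beelen, Montanucci, Niemann and Quoos determined and counted the isomorphism classes of the maximal function fields $y^m=x^i(x^2+1)$ with $\gcd(i(i+2),m)=1$. Their proof uses Weierstrass semigroups, automorphism groups and computer calculations. We give a short proof, for every $q$, that needs none of these. It rests on the observation that the sum of the four places ramified over the $x$-line lies in a divisor class which every isomorphism preserves. The automorphism groups are obtained as a by-product.
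\end{abstract}
\maketitle

\section{Introduction}

By the Hasse--Weil bound, a function field of genus $g$ over $\fqs$ has at most $q^2+1+2gq$ places of degree one, and it is said to be maximal when it has exactly that many. The basic example is the Hermitian function field $\cH=\fqs(u,v)$, where
$$v^{q+1}=u^{q+1}+1.$$
By a result attributed to Serre \cite[Proposition 6]{L1987}, every function field over $\fqs$ contained in $\cH$ is again maximal.

Among maximal function fields, $\cH$ is determined by its genus \cite{RS1994}, but many of its subfields are not. Giulietti, Hirschfeld, Korchm\'aros and Torres \cite{GHKT2006} classified a family of subfields of genus $q-1$ when $(q+1)/2$ is prime, and Niemann \cite{N2024} later removed the primality assumption.

The present paper concerns the family studied by Beelen, Montanucci, Niemann and Quoos in \cite{BMNQ}. For $q$ odd and $m=(q+1)/2$, it consists of the maximal function fields $\cF_i=\fqs(x,y)$ of genus $m-1$ given by
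$$y^m=x^i(x^2+1),\qquad \gcd(i,m)=\gcd(i+2,m)=1.$$
The main result of that paper \cite[Theorems 5.1--5.3]{BMNQ} is that $\cF_i$ and $\cF_j$ are isomorphic over $\overline{\mathbb F}_q$ exactly when
$$j\equiv i \quad\text{or}\quad j\equiv -i-2 \pmod m,$$
together with the resulting formula for the number of isomorphism classes.

The proof in \cite{BMNQ}, which is the only one we know of, starts by comparing the Weierstrass semigroups at the four places that ramify over $\fqs(x)$. It then determines $\aut(\cF_i)$ by means of the structure theory of groups exceeding the Hurwitz bound, and recognizes the four places from the short orbits of this group. A computer is used for $q\le 31$ in some steps and for $m<19$ in others. The group of $\cF_{(m-2)/2}$ was left as a conjecture, which Zhuang \cite{Z2026} has since proved using Castelnuovo's inequality.

We recognize the four places directly. If $D_i$ is their sum and $P_\infty$ is the pole of $x$, then
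$$\left(\frac{dx}{x^3+x}\right)=(q+1)P_\infty-D_i.$$
An isomorphism preserves the canonical class and, by maximality, the class of $(q+1)P_\infty$. Hence it preserves the class of $D_i$. For $m\ge5$ and all but three residues $i$, the divisor $D_i$ is the only effective divisor in its class, and the problem reduces to comparing two vectors in $(\Z/m\Z)^4$. In the three remaining cases the dimension of $L(D_i)$ already determines the isomorphism class.

Besides textbook facts on function fields and the maximality of $\cF_i$, the only input is the fundamental linear equivalence on a maximal curve \cite{RS1994,FGT1997}. The associated linear system $|(q+1)P_\infty|$ is a standard tool, also for the study of automorphisms; see \cite[Section 4]{MW2026} for a recent example. What we add is the idea of subtracting the canonical class from it, which here leaves a class of degree four.

Section \ref{sec:prelim} contains the facts we need on maximal function fields, and Section \ref{sec:Fi} studies the divisor $D_i$. The classification and the count are proved in Section \ref{sec:iso}, as Theorems \ref{thm:iso} and \ref{thm:count}. Section \ref{sec:aut}, on which these proofs do not depend, recovers from the same lemmas the automorphism groups found in \cite{BMNQ} and \cite{Z2026}.

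\section{Preliminaries and notation}\label{sec:prelim}

Let $q$ be a power of an odd prime $p$, and let $K=\overline{\mathbb F}_q$. For a function field $\cF$ over $\fqs$, places and divisors will always be those of the constant field extension $K\cF$, and isomorphisms are $K$-isomorphisms unless we say otherwise. We write $\sim$ for linear equivalence, $L(D)$ for the Riemann--Roch space of a divisor $D$, and $\ell(D)$ for its dimension. An isomorphism $\varphi$ acts on places and divisors in such a way that $\varphi((f))=(\varphi(f))$. It preserves linear equivalence and $\ell$, and it takes canonical divisors to canonical divisors.

The $q^2$-Frobenius map induces a permutation $\Phi_{\cF}$ of the places of $K\cF$. The places that it fixes are called rational. The fundamental linear equivalence is the following statement.

\begin{proposition}\cite[Corollary 1.2]{FGT1997}\label{prop:fund}
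If $\cF$ is maximal over $\fqs$ and $R$ is a rational place, then $qP+\Phi_{\cF}(P)\sim(q+1)R$ for every place $P$.
\end{proposition}

We need to know that the class of $(q+1)R$ depends only on $K\cF$. This is a variant of the theorem of Gunby, Smith and Yuan \cite[Theorem 3.10]{GSY2015} that the automorphisms of a maximal curve of genus at least two are defined over $\fqs$, which they also derive from the fundamental equivalence.

\begin{lemma}\label{lem:class}
Let $\cF$ and $\cG$ be maximal function fields over $\fqs$ of genus $g\ge2$, with rational places $R$ and $S$ respectively. Then every isomorphism $\varphi:K\cG\to K\cF$ satisfies $(q+1)\varphi(S)\sim(q+1)R$.
\end{lemma}

\begin{proof}
Put $E=(q+1)(R-\varphi(S))$. Applying Proposition \ref{prop:fund} to both fields and subtracting, we get
$$\Phi_{\cF}(P)-E\sim\varphi\Phi_{\cG}\varphi^{-1}(P)$$
for every place $P$ of $K\cF$. As $\Phi_{\cF}$ is surjective, $\ell(Q-E)\ge1$ for every place $Q$. Suppose that $E\not\sim0$, so that $\ell(-E)=0$. For a canonical divisor $W$, the Riemann--Roch theorem gives
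$$\ell(W+E)=g-1>0,\qquad \ell(W+E-Q)=g-2+\ell(Q-E)\ge g-1.$$
A nonzero element of $L(W+E)$ then lies in $L(W+E-Q)$ for every $Q$. It therefore has infinitely many zeros, which is impossible.
\end{proof}

\section{The function fields $\cF_i$}\label{sec:Fi}

Put $m=(q+1)/2$, and call an integer $i$ admissible if $i(i+2)$ is prime to $m$. From now on $i$ and $j$ are admissible, and congruences are modulo $m$ unless another modulus is shown. Let $\cF_i=\fqs(x,y)$, where
\begin{equation}\label{eq:curve}
y^m=x^i(x^2+1).
\end{equation}
The substitution $x=u^m$, $y=u^iv^2$ embeds $\cF_i$ in $\cH$, so $\cF_i$ is maximal; see also \cite[Example 6.4]{GSX2000}. We first recall the isomorphisms of \cite[Lemmas 3.1 and 3.2]{BMNQ}.

\begin{lemma}\label{lem:explicit}
If $j\equiv i$ or $j\equiv-i-2$, then $\cF_i$ and $\cF_j$ are isomorphic over $\fqs$.
\end{lemma}

\begin{proof}
The generators $(x,x^ay)$ of $\cF_i$ satisfy the equation of $\cF_{i+am}$, and the generators $(1/x,y)$ satisfy that of $\cF_{-i-2}$.
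\end{proof}

Fix $\alpha\in\fqs$ with $\alpha^2=-1$. By Kummer theory \cite[Proposition 3.7.3]{S2009}, the extension $K\cF_i/K(x)$ is cyclic of degree $m$, with Galois group
$$H_i=\{(x,y)\mapsto(x,by)\mid b^m=1\}.$$
It is totally ramified over $x=0,\infty,\alpha,-\alpha$ and unramified elsewhere, so the genus is $m-1$. Let $P_0,P_\infty,P_\alpha,P_{-\alpha}$ be the four ramified places, and put
$$D_i=P_0+P_\infty+P_\alpha+P_{-\alpha}.$$
The place $P_\infty$ is rational, being the only pole of $x$. When a second field $\cF_j$ is involved, we denote its generators by $x_j,y_j$ and its ramified places by $P_0^j,P_\infty^j,P_{\pm\alpha}^j$.

\subsection{The class of $D_i$}

The next proposition is the key step.

\begin{proposition}\label{prop:key}
Let $m\ge3$. Every isomorphism $\varphi:K\cF_j\to K\cF_i$ satisfies $\varphi(D_j)\sim D_i$. In particular $\ell(D_j)=\ell(D_i)$, and if this number is $1$, then $\varphi(D_j)=D_i$.
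\end{proposition}

\begin{proof}
The ramification just described gives
$$(dx)=(m-1)D_i-2mP_\infty,\qquad (x^3+x)=mD_i-4mP_\infty.$$
The difference $(q+1)P_\infty-D_i$ of these two divisors is thus canonical. The same holds in $\cF_j$, so
$$(q+1)\varphi(P_\infty^j)-\varphi(D_j)\sim(q+1)P_\infty-D_i.$$
Lemma \ref{lem:class} now gives $\varphi(D_j)\sim D_i$. If $\ell(D_i)=1$, then $D_i$ is the only effective divisor in its class.
\end{proof}

\subsection{Valuations at the places $P_0$, $P_\infty$ and $P_{\pm\alpha}$}

For a nonzero $f\in K\cF_i$, write
$$\nu(f)=\bigl(v_{P_0}(f),\,v_{P_\infty}(f),\,v_{P_\alpha}(f),\,v_{P_{-\alpha}}(f)\bigr).$$
The divisor of $y$ is supported on $D_i$, and $\nu(y)$ is the vector
$$e_i=(i,\,-i-2,\,1,\,1).$$
Its entries are prime to $m$ and add up to zero. Since $1,y,\dots,y^{m-1}$ is a basis of $K\cF_i$ over $K(x)$, the eigenfunctions of $H_i$ are the nonzero functions $f=r(x)y^k$ with $r(x)\in K(x)$ and $k\in\Z$. By total ramification, such a function satisfies
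\begin{equation}\label{eq:eigen}
\nu(f)\equiv k\,e_i.
\end{equation}
Both of the following lemmas come from this congruence.

\begin{lemma}\label{lem:dim}
If $m\ge5$, then
$$\ell(D_i)=\begin{cases}3&\text{if } i\equiv-1,\\ 2&\text{if } i\equiv1 \text{ or } i\equiv-3,\\ 1&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
The group $H_i$ is cyclic of order prime to $p$ and acts on $L(D_i)$, so this space is spanned by eigenfunctions. Let $f=r(x)y^k$ be a nonconstant eigenfunction in $L(D_i)$.

The entries of $\nu(f)$ are at least $-1$. Their sum is a multiple of $m$ by \eqref{eq:eigen}, and it is at most $0$ because $f$ has no poles outside $D_i$. As $m\ge5$, the sum is $0$. Hence $(f)$ is supported on $D_i$, so that $\nu(f)$ determines $f$ up to a constant factor, and all entries lie between $-1$ and $3$. In this range congruent integers are equal. By \eqref{eq:eigen}, the last two entries therefore coincide. Moreover no entry is zero, since otherwise $k\equiv0$ and then $\nu(f)=0$. This leaves the four vectors
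$$(-1,-1,1,1),\quad(1,1,-1,-1),\quad(-1,3,-1,-1),\quad(3,-1,-1,-1).$$
By \eqref{eq:eigen} the first entry is congruent to $i$ times the last, so these vectors require $i\equiv-1,-1,1,-3$ respectively. Conversely, for these residues we may replace $y$ by some $x^ay$ so that $i=-1,-1,1,-3$. The four vectors are then attained by $y$, $1/y$, $1/y$, $1/y$ respectively. Adding the constants, we obtain the stated dimensions.
\end{proof}

Next we compare the divisors of $\varphi(y_j)$ and $y$, as is also done in the proof of \cite[Theorem 5.2]{BMNQ}.

\begin{lemma}\label{lem:perm}
Let $\varphi:K\cF_j\to K\cF_i$ be an isomorphism with $\varphi(D_j)=D_i$. Then $\nu(\varphi(y_j))$ is a permutation of $e_j$, and one of the following holds:
\begin{enumerate}
\item[(a)] $\nu(\varphi(y_j))\equiv e_i$;
\item[(b)] $2i+2\equiv2j+2\equiv0$, and $\varphi$ maps $\{P_\alpha^j,P_{-\alpha}^j\}$ onto $\{P_0,P_\infty\}$.
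\end{enumerate}
\end{lemma}

\begin{proof}
The divisor of $f=\varphi(y_j)$ is supported on $D_i$, and its coefficients are the entries of $e_j$. It is therefore fixed by $H_i$, so $f$ is an eigenfunction and $\nu(f)\equiv(ki,-k(i+2),k,k)$ for some $k$. If $k\equiv1$, we have (a). Otherwise the two places $\varphi(P^j_{\pm\alpha})$, at which $f$ has valuation $1$, must be $P_0$ and $P_\infty$. Then $ki\equiv1\equiv-k(i+2)$ and $j\equiv k\equiv-j-2$, which gives (b).
\end{proof}

\section{Isomorphism classes}\label{sec:iso}

We can now prove the classification.

\begin{theorem}\label{thm:iso}
Let $i$ and $j$ be admissible. The function fields $\cF_i$ and $\cF_j$ are isomorphic over $K$ if and only if $j\equiv i$ or $j\equiv-i-2\pmod m$. In that case they are already isomorphic over $\fqs$.
\end{theorem}

\begin{proof}
In view of Lemma \ref{lem:explicit}, we only have to show that an isomorphism $\varphi:K\cF_j\to K\cF_i$ forces one of the two congruences.

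For $m\le3$ there is just one admissible residue. For $m=4$ there are two, namely $\pm1$. Here $\cF_{-1}$ is hyperelliptic, because $y$ has degree two, whereas $\cF_1$ is not, because $y^4=x^3+x$ defines a smooth plane quartic.

Let $m\ge5$. By Proposition \ref{prop:key} we have $\ell(D_i)=\ell(D_j)$, and we apply Lemma \ref{lem:dim}. If the common value is $3$, then $i\equiv j\equiv-1$. If it is $2$, then each of $i,j$ is congruent to $1$ or $-3$, and these two residues are interchanged by $i\mapsto-i-2$.

If the common value is $1$, then $i,j\not\equiv-1$ and $\varphi(D_j)=D_i$, so Lemma \ref{lem:perm} applies. In case (a), the vectors $(j,-j-2,1,1)$ and $(i,-i-2,1,1)$ agree modulo $m$ up to order, whence $j\equiv i$ or $j\equiv-i-2$. In case (b), both $i+1$ and $j+1$ have order two in the cyclic group $\Z/m\Z$, whence $j\equiv i$.
\end{proof}

The number of classes follows by the same elementary count as in \cite[Theorem 5.3]{BMNQ}.

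\begin{theorem}\label{thm:count}
Let $m=2^{a_0}p_1^{a_1}\cdots p_n^{a_n}$, where $p_1,\dots,p_n$ are distinct odd primes, $a_0\ge0$ and $a_1,\dots,a_n\ge1$. Put
$$\phi_2(m)=2^{\max\{0,a_0-1\}}\prod_{r=1}^n p_r^{a_r-1}(p_r-2).$$
Over $K$, and also over $\fqs$, the function fields $\cF_i$ fall into exactly $N(m)$ isomorphism classes, where
$$N(m)=\begin{cases}(\phi_2(m)+1)/2&\text{if } 4\nmid m,\\ (\phi_2(m)+2)/2&\text{if } 4\mid m.\end{cases}$$
\end{theorem}

\begin{proof}
Admissibility excludes two residues modulo each $p_r$, and one residue modulo $2$ if $m$ is even. By the Chinese Remainder Theorem there are $\phi_2(m)$ admissible residues modulo $m$. By Theorem \ref{thm:iso}, the isomorphism classes correspond to the orbits of the involution $i\mapsto-i-2$ on these residues. Thus $N(m)=(\phi_2(m)+t)/2$, where $t$ is the number of admissible solutions of $2(i+1)\equiv0$.

The solution $i=-1$ is always admissible. For even $m$ there is one more solution, $i=m/2-1$. Then $i(i+2)=(m/2)^2-1$ is prime to $m/2$, and it is odd exactly when $4\mid m$. So $t=2$ if $4\mid m$, and $t=1$ otherwise.
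\end{proof}

\section{The automorphism group of $\cF_i$}\label{sec:aut}

Taking $j=i$ in Section \ref{sec:Fi} also gives the group $\aut(\cF_i)$ of $K$-automorphisms of $K\cF_i$. This group contains
$$G_i=\{(x,y)\mapsto(ax,by)\mid a^2=1,\ b^m=a^i\},$$
which is cyclic of order $q+1$ (note that $m$ is odd if $i$ is even). For $q=3$ the genus is one and $\aut(\cF_i)$ is infinite. By Lemma \ref{lem:explicit}, the next theorem covers all other cases. It combines \cite[Theorem 4.8]{BMNQ} and \cite[Theorem 1.1]{Z2026}. We write $C_n$ for a cyclic group of order $n$.

\begin{theorem}\label{thm:aut}
Let $q>3$, and let $i$ be admissible with $1\le i\le(m-2)/2$ or $i=-1$. Then $\aut(\cF_i)=G_i$, with the following exceptions.
\begin{enumerate}
\item If $i=(m-2)/2$ and $q>7$, then $\aut(\cF_i)=G_i\langle\sigma\rangle$, where $\sigma$ has order four and $G_i\cap\langle\sigma\rangle=1$. In particular $|\aut(\cF_i)|=4(q+1)$.
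\item If $i=1$ and $p=3$, then $\aut(\cF_i)=C_3\rtimes G_1$.
\item If $i=1$ and $q=7$, then $\aut(\cF_i)\cong(C_4\times C_4)\rtimes S_3$, of order $96$.
\item If $i=-1$, then $\cF_i$ is the Roquette function field $z^2=t^q+t$, and $\aut(\cF_i)$ is an extension of $\mathrm{PGL}(2,q)$ by $C_2$.
\end{enumerate}
\end{theorem}

The proof occupies the three subsections below.

\subsection{The case $1<i\le(m-2)/2$}

Here $m\ge6$ and $\ell(D_i)=1$, so every automorphism $\varphi$ preserves $D_i$. If $\varphi$ fixes $P_0$ and $P_\infty$, then it preserves the divisors of $x$ and $y$. It thus has the form $(x,y)\mapsto(ax,by)$, and \eqref{eq:curve} shows that $\varphi\in G_i$.

For $i<(m-2)/2$, the residues $i$, $-i-2$ and $1$ are distinct. Hence case (a) of Lemma \ref{lem:perm} holds and forces $\varphi$ to fix $P_0$ and $P_\infty$. Therefore $\aut(\cF_i)=G_i$.

For $i=(m-2)/2$, we have $e_i\equiv(i,i,1,1)$ with $i\not\equiv1$. By Lemma \ref{lem:perm}, $\varphi$ preserves or interchanges the pairs $\{P_0,P_\infty\}$ and $\{P_\alpha,P_{-\alpha}\}$. So the stabilizer of $P_\infty$ is $G_i$, and its index is at most four. To see that the index equals four we use the map from \cite[Theorem 4.5]{BMNQ}. As $m$ is even, we can write $i=2s+1$, and then $i^2=sm+1$. For $c\in K$ with $c^m=4\alpha^{i+1}$, put
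$$\sigma(x)=\alpha\,\frac{x-\alpha}{x+\alpha},\qquad\sigma(y)=\frac{c\,y^i}{x^s(x+\alpha)}.$$
This substitution turns both sides of \eqref{eq:curve} into $c^mx(x-\alpha)^i/(x+\alpha)^{i+2}$, so it defines an automorphism. The M\"obius transformation $\sigma(x)$ permutes $0,-\alpha,\infty,\alpha$ cyclically. Hence $\aut(\cF_i)=G_i\langle\sigma\rangle$ has order $4(q+1)$, and $\sigma^4\in H_i$.

The same transformation has a fixed point, which is not a branch point. The group $H_i$ acts simply transitively on the places above it, so we can choose $c$ such that $\sigma$ fixes one of them. Then $\sigma^4=1$, and (1) follows.

\begin{remark}
In (1), the group $G_i$ fixes $P_\infty$ but moves $P_\alpha$, which lies in the same $\aut(\cF_i)$-orbit. So $G_i$ is not normal, and the product called semidirect in \cite[Theorems 4.5 and 4.8]{BMNQ} should be read as the factorization in (1).
\end{remark}

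\subsection{The case $i=1$}

Here $m\ge4$ and $3\nmid m$. If $m=4$, then $p=7$ and the equation reads $y^4=(x+1)^4-(x-1)^4$. The curve is thus the Fermat quartic $X^4+Y^4+Z^4=0$. Its automorphisms are linear, as this model is canonical, and they preserve the Hessian curve $(XYZ)^2=0$. They are therefore given by monomial matrices, which yields (3).

Let $m\ge5$. By the proof of Lemma \ref{lem:dim}, the pencil $|D_1|$ is spanned by $D_1$ and $D_1+(1/y)=4P_\infty$. Its only base point is $P_\infty$, so every automorphism $\varphi$ fixes $P_\infty$ by Proposition \ref{prop:key}. The affine curve $y^m=x^3+x$ is smooth. Hence the functions without poles outside $P_\infty$ are spanned by the monomials $x^ry^s$ with $0\le r\le2$ and $s\ge0$, whose pole orders $mr+3s$ are distinct. It follows that
$$\varphi(x)=ax+h,\qquad\varphi(y)=by+c,$$
with $a,b\in K^*$, $c\in K$, $h\in K[y]$ and $3\deg h<m$. Substituting in \eqref{eq:curve} and comparing the coefficients of $x^2$, $x$ and $1$ over $K[y]$, we find
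$$3h=0,\qquad a^2=1,\qquad(by+c)^m=ay^m+h^3+h.$$
If $p\ne3$, then $h=0$. If $p=3$, then $m\equiv2\pmod3$, so $3\deg h\le m-2$. In both cases the coefficients of $y^m$ and $y^{m-1}$ give $b^m=a$ and $c=0$, and then $h^3+h=0$. Thus $\aut(\cF_1)=G_1$ for $p\ne3$. For $p=3$, the maps $(x,y)\mapsto(x+h,y)$ with $h\in\{0,\pm\alpha\}$ are automorphisms, and they form a normal subgroup with complement $G_1$. This proves (2).

\subsection{The case $i=-1$}

Now $y^m=x+1/x$, so $(x-1/x)^2=y^{q+1}-4$. Following \cite[Lemma 4.7]{BMNQ}, put
$$t=\frac{y+2}{2(y-2)},\qquad z=\frac{x-1/x}{(y-2)^m}.$$
These functions generate $\cF_{-1}$ and satisfy
$$t^q+t=\frac{y^{q+1}-4}{(y-2)^{q+1}}=z^2.$$
The field is hyperelliptic of genus at least two. The quotient of its automorphism group by the hyperelliptic involution is therefore the stabilizer of the branch locus in $\mathrm{PGL}(2,K)$. The roots of $t^q+t$ form a one-dimensional $\fq$-vector space, so after scaling $t$ the branch locus becomes $\mathbb P^1(\fq)$. Its stabilizer is $\mathrm{PGL}(2,q)$. This proves (4) and completes the proof of Theorem \ref{thm:aut}. \qed

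\end{document}
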